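\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newcommand{\bC}{\mathbb{C}}
\newcommand{\matd}{\mathrm{Mat}_{d\times d}}

\begin{document}
\title{Strong approximation for amenable groups without tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Let $A$ be a square matrix over the complex group algebra of a finitely
generated amenable group $G$. Elek proved that $\dim_G(\ker A)$ is the limit
of the normalized kernel dimensions along any sequence of finite graphs
converging to the Cayley graph of $G$, and deduced the Strong Approximation
Conjecture for $G$. We prove both statements by computing one
finite-dimensional trace and averaging it. The proof uses a single F{\o}lner
set, needs no tilings or spectral measures, and gives an explicit error bound.

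\section{Introduction}

Let $G$ be a finitely generated group. A matrix $A\in\matd(\bC G)$ acts on
$l^2(G)^d$ by left convolution. If $P$ is the orthogonal projection onto its
kernel, the von Neumann dimension of the kernel is
\[
\dim_G(\ker A)=\sum_{i=1}^d\langle P(e_i\delta_1),e_i\delta_1\rangle .
\]
Here $e_1,\dots,e_d$ is the standard basis of $\bC^d$, and $v\delta_y$ is the
function equal to $v\in\bC^d$ at $y$ and to zero elsewhere. Given a
decreasing sequence of normal subgroups $G_n$ with trivial intersection, let
$A_n$ be the image of $A$ in $\matd(\bC(G/G_n))$. The Strong Approximation
Conjecture, which grew out of L\"uck's theorem \cite{Luck}, predicts that
$\dim_{G/G_n}(\ker A_n)\to\dim_G(\ker A)$.

Dodziuk, Linnell, Mathai, Schick and Yates \cite{DLMSY} settled the case of
torsion-free elementary amenable groups. Elek \cite{Elek} settled all
amenable groups by proving Theorem~\ref{main} below, for which he carried the
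Ornstein--Weiss quasi-tilings over to finite graphs; see also \cite{GS}.
Ab\'ert, Jaikin-Zapirain and Nikolov \cite[Section 7]{AJN} gave a short proof
for normal chains of finite index. It works over any field, but quotes the
Ornstein--Weiss lemma. A much deeper theorem of Jaikin-Zapirain \cite{JZ}
covers all sofic groups. More recently, Bachner \cite{Ba} developed linear
tilings for amenable algebras without zero divisors, and Veprev \cite{Ve}
proved convergence of eigenspace dimensions for finite-range operators in the
wider setting of amenable unimodular random networks. Veprev's argument also
allows arbitrary coefficients and avoids weak convergence of spectral
measures. We have not made a detailed comparison with it, and claim no
priority over it.

Our aim is to prove Elek's theorem and its corollary directly from
F{\o}lner's condition and the definition of $\dim_G$. We take the trace of the
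kernel projection over a F{\o}lner set. This device goes back to Cheeger and
Gromov \cite{CG}, Dodziuk and Mathai \cite{DM} and Eckmann \cite{Eck}. On the
group itself, our dimension count is a variant of the one in
\cite[Section 3]{ElekZD}. The point of this note is that the count needs no
group action. It determines the trace, up to a boundary term, on
\emph{every} copy of the F{\o}lner set in \emph{every} graph. Traces can be
averaged over overlapping copies, so there is no need to select nearly
disjoint ones. Shearer's inequality replaces tilings in a similar way in
entropy theory \cite{DFR}.

\section{Preliminaries}

Fix a finite symmetric generating set $S\not\ni 1$ of $G$. We use the
following notation.
\begin{enumerate}
\item A \emph{colored graph} is a graph, finite or infinite, whose directed
edges carry colors from $S$. Reversing an edge inverts its color, and the
edges leaving a vertex have distinct colors. The Cayley graph $C_G$ has
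vertex set $G$ and an edge $sg\to g$ of color $s$ for all $g\in G$, $s\in S$.
\item $N_k(Y)$ is the $k$-neighborhood of a set of vertices $Y$, regarded
also as an induced colored subgraph. The word length of $g\in G$ is $|g|$.
\item $l^2(Y)^d$ is the space of square-summable $\bC^d$-valued functions
supported in $Y$.
\item We write $A=\sum_{|g|\le w}A_g\,g$ with $A_g\in\matd(\bC)$. Thus
$A(v\delta_h)=\sum_{|g|\le w}(A_gv)\delta_{gh}$.
\item $G$ is \emph{amenable} if for every $k$ and every $\epsilon>0$ some
finite nonempty $F\subseteq G$ satisfies
$|N_k(F)\setminus F|\le\epsilon|N_k(F)|$.
\end{enumerate}

\section{Graph convergence and the approximation theorem}

For a colored graph $B$, let $Q_r^B$ be the set of vertices $x$ for which
there is a color-preserving isomorphism $N_r(1)\to N_r(x)$ sending $1$ to
$x$. A sequence of finite colored graphs $B_n$ \emph{converges to $C_G$} if
$|Q_r^{B_n}|/|V(B_n)|\to1$ for every $r$.

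For $x\in Q^B_r$ and $|g|\le r$, denote by $gx$ the image of $g$ under this
isomorphism. One reaches $gx$ from $x$ by following the colors of a shortest
path from $1$ to $g$, so the notation is unambiguous. It has two properties.
\begin{itemize}
\item[(a)] For $|g|\le r$, the map $x\mapsto gx$ is injective on $Q^B_r$.
Indeed, $x$ is recovered by walking back from $gx$.
\item[(b)] If $x\in Q^B_r$ and $|h|+k\le r$, then $hx\in Q^B_k$ and
$g(hx)=(gh)x$ for $|g|\le k$. Indeed, $N_k(hx)\subseteq N_r(x)$, so
$g\mapsto(gh)x$ is a color-preserving isomorphism $N_k(1)\to N_k(hx)$.
\end{itemize}
The operator $T_B$ on $l^2(V(B))^d$ that approximates $A$ is defined by
\[
T_B(v\delta_y)=\sum_{|g|\le w}(A_gv)\,\delta_{gy}\quad\text{if }y\in Q^B_w,
\qquad T_B(v\delta_y)=0\quad\text{otherwise.}
\]
It is bounded by (a), and $T_{C_G}=A$. Its matrix entries vanish between
vertices at distance greater than $w$, and hence so do those of $T_B^*$.

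The two statements to be proved are Theorem 1 and Corollary 3.1 of
\cite{Elek}.

\begin{theorem}[Elek]\label{main}
Let $G$ be finitely generated and amenable, and let $A\in\matd(\bC G)$. For
every sequence of finite colored graphs $B_n$ converging to $C_G$,
\[
\lim_{n\to\infty}\frac{\dim_{\bC}\ker T_{B_n}}{|V(B_n)|}=\dim_G(\ker A).
\]
\end{theorem}

\begin{corollary}[Elek]\label{cor}
Let $G$ and $A$ be as above. Let $G_1\supseteq G_2\supseteq\cdots$ be normal
subgroups of $G$, of finite or infinite index, with trivial intersection.
Then
\[
\lim_{n\to\infty}\dim_{G/G_n}(\ker A_n)=\dim_G(\ker A).
\]
\end{corollary}

\section{Local dimensions}

Let $B$ be a colored graph and $P$ the orthogonal projection onto
$\ker T_B$. The \emph{local dimension} at a vertex $y$ is
\[
\rho_B(y)=\sum_{i=1}^d\langle P(e_i\delta_y),e_i\delta_y\rangle\in[0,d].
\]
If $B$ is finite, then $\sum_y\rho_B(y)=\operatorname{Tr}P=\dim_{\bC}\ker T_B$.
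If $B=C_G$, then $P$ commutes with right translations, so $\rho_B$ is the
constant $\dim_G(\ker A)$. Both of Elek's results follow from the next
estimate, which holds for any finitely generated $G$.

\begin{theorem}\label{local}
Let $F\subseteq G$ be finite and nonempty, let $E=N_{2w}(F)$, and let
$r>2w+\max_{h\in F}|h|$ be an integer. For every colored graph $B$ and every
$x\in Q^B_r$,
\[
\Bigl|\frac1{|E|}\sum_{g\in E}\rho_B(gx)-\dim_G(\ker A)\Bigr|
\le d\,\frac{|E\setminus F|}{|E|}.
\]
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $F,E,r$ as in Theorem~\ref{local}. For large $n$, the subgroup $G_n$
contains no nontrivial element of length at most $2r+1$. The Cayley graph $B$
of $G/G_n$ then has $Q^B_r=V(B)$ and $T_B=A_n$, and $\rho_B$ is the constant
$\dim_{G/G_n}(\ker A_n)$. Hence
\[
|\dim_{G/G_n}(\ker A_n)-\dim_G(\ker A)|\le d\,\frac{|E\setminus F|}{|E|}.
\]
By amenability, $F$ can be chosen to make the right side arbitrarily small.
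\end{proof}

\section{The proof of Theorem \ref{local}}

Write $T=T_B$ and $L=l^2(Fx)^d$, and consider the spaces
\[
U=L\cap\ker T,\qquad W=T^*T(L).
\]
Both lie in $l^2(Ex)^d$, since $N_{2w}(Fx)=Ex$ by (b). The projection $P$ is
the identity on $U$, and it vanishes on $W$ because the range of $T^*$ is
orthogonal to $\ker T$. Since $\ker T^*T=\ker T$, the rank--nullity theorem
gives
\[
\dim_{\bC}U+\dim_{\bC}W=d|F|.
\]
By (b) again, $T(v\delta_{hx})=\sum_{|g|\le w}(A_gv)\delta_{(gh)x}$ for
$h\in F$. So the bijection $g\mapsto gx$ from $E$ to $Ex$ identifies the
restriction of $A$ to $l^2(F)^d$ with the restriction of $T$ to $L$.
Therefore $\dim_{\bC}U$ equals
\[
a=\dim_{\bC}\bigl(l^2(F)^d\cap\ker A\bigr),
\]
a number that depends on neither $B$ nor $x$.

The sum $\sum_{g\in E}\rho_B(gx)$ is the trace of the compression of $P$ to
$l^2(Ex)^d$. Compute it in an orthonormal basis of this space that contains
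bases of $U$ and $W$. The vectors in $U$ contribute $1$ each, those in $W$
contribute $0$, and each of the remaining $d|E\setminus F|$ vectors
contributes a number in $[0,1]$. Thus
\begin{equation}\label{window}
a\le\sum_{g\in E}\rho_B(gx)\le a+d|E\setminus F|.
\end{equation}
The case $B=C_G$ of (\ref{window}) shows that $|E|\dim_G(\ker A)$ lies in the
same interval. Subtracting and dividing by $|E|$ proves the theorem. \qed

\section{The proof of Theorem \ref{main}}

Fix $F,E,r$ as in Theorem~\ref{local}. Let $B$ be a finite colored graph, and
put $V=V(B)$, $Q=Q^B_r$ and $\sigma=\rho_B-\dim_G(\ker A)$, so that
$|\sigma|\le d$. For each $g\in E$, property (a) gives
\[
\dim_{\bC}\ker T_B-|V|\dim_G(\ker A)=\sum_{y\in V}\sigma(y)
=\sum_{x\in Q}\sigma(gx)+\sum_{y\in V\setminus gQ}\sigma(y),
\]
where the last sum has $|V\setminus Q|$ terms. Average this identity over
$g\in E$, apply Theorem~\ref{local} at each $x\in Q$, and divide by $|V|$:
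\begin{equation}\label{bound}
\Bigl|\frac{\dim_{\bC}\ker T_B}{|V|}-\dim_G(\ker A)\Bigr|
\le d\,\frac{|E\setminus F|}{|E|}+d\,\frac{|V\setminus Q|}{|V|}.
\end{equation}
Given $\epsilon>0$, amenability provides an $F$ for which the first term on
the right is less than $\epsilon$. With $F$ and $r$ fixed, the second term
tends to zero along $B=B_n$. This proves the theorem. \qed

\medskip\noindent{\bf Remark.}
The right side of (\ref{bound}) depends on $A$ only through $d$ and $w$. The
convergence is therefore uniform over all choices of the coefficients $A_g$,
$|g|\le w$.

\end{document}
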